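\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lnk}{\ell k}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Bl}{\operatorname{Bl}}

\begin{document}
\title{Slice knots with arbitrary surgery curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A genus one Seifert surface for a slice knot carries two homologically essential simple closed curves of self-linking zero. Kauffman conjectured that one of them must be slice. Cochran and Davis found counterexamples with non-trivial Alexander polynomial, but the conjecture is still open for untwisted Whitehead doubles. We determine which pairs of smooth concordance classes occur for smoothly slice knots with the Seifert form of such a double: every pair occurs. Thus no concordance invariant of the two curves, taken separately or together, obstructs sliceness for this Seifert form. The proof rests on a way of performing annulus modifications along a knotted curve on a Seifert surface. We do not settle the conjecture for Whitehead doubles themselves, and we identify a linking obstruction to extending the construction to them.
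\end{abstract}

\maketitle

\section{Introduction}

We work in the smooth category, and all knots are oriented. A knot in $S^3$ is \textbf{slice} if it is the boundary of a properly embedded disk in $B^4$. Write $-J$ for the reverse of the mirror image of $J$. Knots $J$ and $J'$ are \textbf{concordant} if $J'\#-J$ is slice.

J. Levine proposed to decide whether a knot $K$ is slice by examining a Seifert surface $F$ for it \cite{Le}. If $K$ is slice, then the \textbf{Seifert form} $(x,y)\mapsto\lnk(x,y^+)$ vanishes on a summand of $H_1(F)$ of half rank. When $F$ has genus one, it follows that there are exactly two non-separating simple closed curves $d\subset F$ with $\lnk(d,d^+)=0$, up to isotopy and orientation. They are the \textbf{surgery curves} of $F$. If either is a slice knot, then so is $K$. Kauffman conjectured the converse \cite[p.~226]{Ka}. The Casson--Gordon invariants gave strong support, since they constrain the signatures of one surgery curve whenever the Alexander polynomial of $K$ is non-trivial; see \cite{GL} for the results and their history.

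Cochran and Davis disproved Kauffman's conjecture \cite{CD1}, and further counterexamples appear in \cite{Pa,DPR}. This left a more basic question, taken up in \cite{CD2}: \textit{what does the sliceness of $K$ imply about its surgery curves?} It also left open the best known case of the conjecture. Let $\Wh(J)$ be an untwisted Whitehead double of $J$, with either clasp. Both surgery curves on its standard Seifert surface have the knot type of $J$, and Kauffman's conjecture becomes the following.

\begin{conjecture}[{\cite[Problem 1.38]{Ki}}]\label{conj:Wh}
If $\Wh(J)$ is slice, then $J$ is slice.
\end{conjecture}

In a basis of surgery curves, the Seifert matrix of $\Wh(J)$ is the case $m=0$ of
$$
V_m=\begin{pmatrix}0&m+1\\ m&0\end{pmatrix}.
$$
A knot with Seifert matrix $V_0$ has trivial Alexander polynomial and so is topologically slice \cite{Fr}. Nevertheless, smooth invariants of $J$ can obstruct the sliceness of $\Wh(J)$ \cite{CG,Ru,He}. For example, the positive double of $J$ is not slice if $\tau(J)>0$ \cite{He}. One might hope that such results are instances of a smooth analogue of the Casson--Gordon constraints, valid for all knots with this Seifert form. Our main theorem shows that there is no such analogue. It answers the question above completely for $V_0$, at the level of concordance.

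\begin{theorem}\label{thm:A}
For any two knots $J_1$ and $J_2$ there is a slice knot with a genus one Seifert surface whose Seifert matrix is $V_0$, on which one surgery curve is isotopic to $J_1$ and the other is concordant to $J_2$. If neither $J_1$ nor $J_2$ is slice, this surface has minimal genus.
\end{theorem}

Taking $J_1=J_2$ gives the following.

\begin{corollary}\label{cor:Wh}
For every knot $J$ there is a slice knot with a Seifert surface that has the same Seifert form as the standard surface for $\Wh(J)$, and the same surgery curves up to concordance.
\end{corollary}

Theorem~\ref{thm:A} is false for every genus one Seifert form with non-trivial Alexander polynomial. For those forms the signature function of one surgery curve must have integral zero, as Cooper observed (see \cite{GL}). For the forms $V_m$ we show that the other curve can still be prescribed freely while the first runs through a large family. Let $T_{p,1}$ be the cable of $T$ that winds $p$ times longitudinally and once meridionally.

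\begin{theorem}\label{thm:B}
For any $m\geq1$ and any knots $T$ and $J$ there is a slice knot with a genus one Seifert surface whose Seifert matrix is $V_m$, on which one surgery curve is $S$-equivalent to $T_{m+1,1}\#(-T)_{m,1}$ and the other is concordant to $J$.
\end{theorem}

We now place these results with respect to earlier work and to the open conjectures.

\begin{itemize}
\item[a.] Our four-dimensional input is the annulus theorem of Cochran and Davis, quoted as Theorem~\ref{thm:CD}. The idea of applying it to the two push-offs of a curve on a Seifert surface is also theirs, and it requires that curve to be unknotted. The new step, Theorem~\ref{thm:tool} together with Lemma~\ref{lem:enlarge}, allows the curve to have any knot type. This is what makes the two surgery curves independent.

\item[b.] We do not prove or disprove Conjecture~\ref{conj:Wh}. Corollary~\ref{cor:Wh} shows that a proof must use more about $\Wh(J)$ than its Seifert form and the concordance classes of its surgery curves. In Section~\ref{sec:Wh} we show that the annulus theorem, applied within the companion exterior of a Whitehead double, cannot change the algebraic concordance class of the companion.

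\item[c.] The Slice--Ribbon Conjecture and the Stable Kauffman Conjecture of \cite{CD1} are also left undecided. We do not prove that our knots are ribbon, or that their minimal genus Seifert surfaces are unique.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Infection}

Let $(\eta_1,\eta_2)$ be an oriented trivial link and let $T_1,T_2$ be knots. Replace a tubular neighborhood of each $\eta_i$ by the exterior of $T_i$, matching the meridian of $\eta_i$ with the longitude of $T_i$ and the longitude of $\eta_i$ with the meridian of $T_i$. The resulting manifold is again $S^3$. A knot $x$ disjoint from $\eta_1\cup\eta_2$ becomes a knot $x_{\eta_1,\eta_2}(T_1,T_2)$, said to be obtained from $x$ by \textbf{infection}. It depends only on $T_1$, $T_2$ and the isotopy class of the link $x\cup\eta_1\cup\eta_2$.

Infection preserves the linking numbers of curves disjoint from $\eta_1\cup\eta_2$. Indeed, a surface bounded by such a curve may be taken to meet the deleted solid tori in meridian disks, and these can be replaced by Seifert surfaces for the $T_i$. In particular, a Seifert surface disjoint from $\eta_1\cup\eta_2$ is carried to a Seifert surface with the same Seifert form.

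Let $\Bl_x(t)$ denote the Blanchfield form of $x$, and put $w_i=\lnk(x,\eta_i)$. Two applications of the satellite formula of Livingston and Melvin \cite{LM} give
\begin{equation}\label{eq:Bl}
\Bl_{x_{\eta_1,\eta_2}(T_1,T_2)}(t)\cong\Bl_x(t)\oplus\Bl_{T_1}(t^{w_1})\oplus\Bl_{T_2}(t^{w_2}).
\end{equation}
Knots with isometric Blanchfield forms are $S$-equivalent \cite{Tr}.

\subsection{The annulus theorem}

We say that oriented curves $\eta_1$ and $\eta_2$ \textbf{cobound} an annulus if its oriented boundary is $\eta_1-\eta_2$.

\begin{theorem}[{Cochran--Davis \cite[Theorem 3.1]{CD1}}]\label{thm:CD}
Let $D\subset B^4$ be a slice disk for a knot $R$, and let $(\eta_1,\eta_2)$ be an oriented trivial link disjoint from $R$. If $\eta_1$ and $\eta_2$ cobound a properly embedded annulus in $B^4-D$, then $R_{\eta_1,\eta_2}(T,-T)$ is slice for every knot $T$.
\end{theorem}

\begin{corollary}\label{cor:parallel}
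Let $x$ be a knot, and let $(\eta_1,\eta_2)$ be a trivial link whose components cobound an embedded annulus in $S^3-x$. Then $x_{\eta_1,\eta_2}(T,-T)$ is concordant to $x$ for every knot $T$.
\end{corollary}

\begin{proof}
Form $R=x\#-x$ by tying $-x$ into $x$ inside a small ball that misses the annulus. Choose a slice disk for $R$ that is a product in a collar of $S^3$, and push the interior of the annulus into this collar. By Theorem~\ref{thm:CD}, the knot $x_{\eta_1,\eta_2}(T,-T)\#-x$ is slice.
\end{proof}

\section{The basic idea: enlarging the Seifert surface}\label{sec:idea}

Write a genus one Seifert surface as $F=A\cup B$, where $A$ is an annulus and $B$ is a band with one short edge on each component of $\partial A$. Let $R=\partial F$ and let $a$ be the core of $A$. Let $b\subset F$ be a simple closed curve that runs once along $B$ and crosses $a$ once, and let $c$ be a parallel copy of $b$ on $F$. Call the long edge of $B$ that $c$ separates from $b$ the \textbf{outer edge}.

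Suppose that $a$ is unknotted and that $a$ and $b$ are the surgery curves. We would like to infect along the push-offs $c^+$ and $c^-$. They cobound a thin annulus that misses $R$ and $b$ and is pierced once by $a$. So the infection should keep $R$ slice, preserve the concordance class of $b$, and change that of $a$. The difficulty is that $c^+\cup c^-$ is a trivial link only if $b$ is unknotted, and then the second surgery curve remains slice.

The remedy is to let both push-offs pass through the whole band $B$, together with the parts of $c^+$ and $c^-$ that run beside it. This changes a crossing of $c$. It also splits off two circles surrounding $B$. In the $4$-ball these circles can be capped off later, after the push-offs have cancelled each other and $B$ has been cut. We record the moves by adding pieces to $F$.

Choose disjoint disks $\Delta_1,\dots,\Delta_k$ in $S^3-A$. Require that each meet $F$ transversely in a single arc, which lies in the interior of the disk and joins the two long edges of $B$. Let $M_j$ be a collar of $\partial\Delta_j$ in $\Delta_j$ that misses $F$, and let $\mu_j$ be its core. An \textbf{enlargement} of $F$ is an embedded surface
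$$
\Sigma=F\cup(S_1\cup M_1)\cup\dots\cup(S_k\cup M_k),
$$
in which $S_j$ is a strip with one end on the outer edge of $B$ and the other on $\partial\Delta_j$. The strips may be knotted and twisted, and they may pass through the disks $\Delta_i$. The orientation of $F$ extends over $\Sigma$.

Choose disjoint narrow bands $\beta_j$ in the interior of $\Sigma$ that run from $c$ across the outer edge and along $S_j$ to $\mu_j$. They miss $a$ and $b$. The \textbf{distinguished curve} of $\Sigma$ is the band sum $e$ of $c,\mu_1,\dots,\mu_k$ along the $\beta_j$. Orient $e$ and the $\mu_j$ compatibly with $c$. Fix a thin bicollar $\Sigma\times[-1,1]$, and write $x^\pm=x\times\{\pm1\}$ for $x\subset\Sigma$. Note that
\begin{equation}\label{eq:disjoint}
e^\pm\cap F=\emptyset\qquad\text{and}\qquad(e\times[-1,1])\cap b=\emptyset .
\end{equation}
The annulus $e\times[-1,1]$ does meet $R$, twice at the foot of each strip. Our main tool says that these intersections do no harm.

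\begin{theorem}\label{thm:tool}
Suppose that $a$ is a slice knot and $\lnk(a,a^+)=0$. Let $\Sigma$ be an enlargement of $F$ whose distinguished curve $e$ is unknotted and satisfies $\lnk(e,e^+)=0$. Then $(e^+,e^-)$ is a trivial link, and for every knot $T$:
\begin{enumerate}
\item $R_{e^+,e^-}(T,-T)$ is slice;
\item $b_{e^+,e^-}(T,-T)$ is concordant to $b$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:tool}}

The annulus $e\times[-1,1]$ is unknotted and untwisted, so its boundary is a trivial link. Statement (2) follows from \eqref{eq:disjoint} and Corollary~\ref{cor:parallel}.

For (1) we construct a slice disk for $R$ and a disjoint annulus cobounded by $e^+$ and $e^-$. We describe them by their cross-sections in a collar $S^3\times[0,5]$ of $\partial B^4=S^3\times\{0\}$. The initial cross-section is $R\cup e^+\cup e^-$. At each of the levels $1,2,3,4$ we insert a surface lying in that level. Between these levels everything is a product, and corners are smoothed at the end.

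\smallskip
\noindent\emph{Level 1.} Insert the $2k$ bands $\beta_j^\pm$. They lie in $\Sigma\times\{\pm1\}$ and hence miss $R$. Each meets $e^+\cup e^-$ in exactly its two long edges. The new cross-section is
$$
R\cup c^+\cup c^-\cup\bigcup_j(\mu_j^+\cup\mu_j^-).
$$

\noindent\emph{Level 2.} Cap off $c^+\cup c^-$ with the annulus $c\times[-1,1]$. It misses the other components, because $c$ is disjoint from $R$ and from every $\mu_j$ in $\Sigma$.

\smallskip
\noindent\emph{Level 3.} Insert the band $B$. It meets $R$ in its two long edges and misses every $\mu_j^\pm$. The new cross-section is
$$
\partial A\cup\bigcup_j(\mu_j^+\cup\mu_j^-).
$$

\noindent\emph{Level 4.} The circle $\mu_j$ bounds a subdisk of $\Delta_j$, and $\Sigma$ agrees with $\Delta_j$ near $\mu_j$. Hence $\mu_j^+$ and $\mu_j^-$ bound parallel copies of this subdisk. These $2k$ disks are disjoint from one another and from $A$. Insert them.

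\smallskip
Only $\partial A$ remains at level $5$. It consists of two parallel copies of the slice knot $a$ with linking number zero. Cap it off in the remaining $4$-ball with two disjoint parallel copies of a slice disk for $a$.

The resulting properly embedded surface has two components. The one containing $R$ is a pair of pants with two boundary circles capped by disks, so it is a slice disk $D$. The other starts as two planar surfaces, one from $e^+$ to $c^+\cup\bigcup_j\mu_j^+$ and one from $e^-$ to $c^-\cup\bigcup_j\mu_j^-$. The disks at level 4 turn each into an annulus, and level 2 joins these annuli along $c^+$ and $c^-$. So this component is an annulus in $B^4-D$ with oriented boundary $e^+-e^-$. Theorem~\ref{thm:CD} now gives (1). \qed

\section{Slice knots with prescribed surgery curves}\label{sec:examples}

We first show that enlargements can undo any knot tied in the band $B$. A properly embedded arc in a ball is \textbf{trivial} if it is parallel into the boundary.

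\begin{lemma}\label{lem:enlarge}
Let $Q$ be a ball that misses $A$ and meets $B$ in one subband, bounded by two cross-cuts of $B$. Suppose that $\lnk(c,c^+)=0$. Then $F$ has an enlargement, with all $\Delta_j$, $S_j$ and $\beta_j$ in the interior of $Q$, such that $e\cap Q$ is a trivial arc and $\lnk(e,e^+)=0$.
\end{lemma}

\begin{proof}
Finitely many crossing changes in $Q$ make the arc $c\cap Q$ trivial. Pushing one strand across another has the same effect as banding the first strand to a meridian of the second. Thus there are meridians $\mu_j$ of $c$ in $Q$, bounding disjoint meridian disks, and disjoint bands $\beta_j$ in $Q$ joining them to $c$, such that the band sum $e$ meets $Q$ in a trivial arc. Orient the $\mu_j$ compatibly with $e$, and put $\epsilon_j=\lnk(c,\mu_j)=\pm1$.

We may assume that $\sum_j\epsilon_j=0$. To see this, replace a short straight segment of $c$, away from the existing bands and disks, by one turn of a small helix around it. This does not change the isotopy class of $e\cap Q$. It is the band sum with one more meridian along a short radial band, and the handedness of the helix allows either sign for the new $\epsilon_j$.

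Now narrow $B$ towards $c$ inside $Q$, until it passes through the interior of each meridian disk and comes close to the $\beta_j$ only at their feet. This is achieved by an ambient isotopy supported in $Q$, which can be undone at the end. Rotate the foot of each $\beta_j$ about $c$ so that $\beta_j$ leaves $c$ within $B$, crosses the outer edge, and does not meet $F$ again. Extend the meridian disk bounded by $\mu_j$ slightly to a disk $\Delta_j$. Rotate the other foot of $\beta_j$ about $\mu_j$ so that it arrives within $\Delta_j$ from the outside. Let $S_j$ be the part of $\beta_j$ between the outer edge and $\partial\Delta_j$, slightly widened. We obtain an enlargement $\Sigma$ with distinguished curve $e$.

In $H_1(\Sigma)$ we have $[e]=[c]+\sum_j[\mu_j]$. Also $\lnk(\mu_i,\mu_j^+)=0$ for all $i$ and $j$, since these curves bound disjoint disks. Therefore
$$
\lnk(e,e^+)=\lnk(c,c^+)+2\sum_j\epsilon_j=0.\qedhere
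$$
\end{proof}

Next we fix the surfaces from which we start. Let $S^3=H_+\cup H_-$ be the genus one Heegaard splitting. Let $F_0$ be the Heegaard torus with an open disk removed, with positive normal pointing into $H_+$. Take $a$ and $b$ to bound meridian disks of $H_+$ and $H_-$ respectively. With suitable orientations, the Seifert matrix in the basis $(a,b)$ is $V_0$.

For $m\geq1$ let $F_m$ be the standard genus one surface for the pretzel knot $P(-2m-1,\,2m+1,\,-2m-1)$. Take $a$ and $b$ to be the curves that run through adjacent pairs of its three twisted bands. They are unknotted and meet once. With suitable labels and orientations, the Seifert matrix is $V_m$.

In each case write $F_m=A\cup B$ as in Section~\ref{sec:idea}, and denote the parallel copy of $b$ on $F_m$ by $c_0$.

\begin{proposition}\label{prop:main}
For every $m\geq0$ and all knots $T$ and $J$, there is a slice knot $K$ with a genus one Seifert surface $F'$ whose Seifert matrix is $V_m$ and whose surgery curves $a'$ and $b'$ satisfy the following.
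\begin{enumerate}
\item $a'$ is isotopic to $a_{c_0^+,c_0^-}(T,-T)$.
\item $b'$ is concordant to $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a ball $Q$ that misses $A$ and meets $F_m$ in a short unknotted piece of $B$. Tie $J$ into this piece, without changing the self-linking of $b$. Call the new surface $F$, and let $R=\partial F$. Its Seifert matrix is still $V_m$. The curve $a$ is still unknotted, while $b$ and $c$ now have the knot type $J$.

Enlarge $F$ as in Lemma~\ref{lem:enlarge}. The annuli $e\times[-1,1]$ and $c_0\times[-1,1]$ agree outside $Q$. Inside $Q$ they are bands whose cores are trivial arcs and whose ends agree. So they differ, up to an isotopy supported in $Q$, by some number of full twists. That number is $\lnk(e,e^+)-\lnk(c_0,c_0^+)=0$. Since $Q$ misses $a$, we have an isotopy of oriented links
\begin{equation}\label{eq:links}
a\cup e^+\cup e^-\;\cong\;a\cup c_0^+\cup c_0^- .
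\end{equation}
In particular $e$ is unknotted, and Theorem~\ref{thm:tool} applies. Hence $K=R_{e^+,e^-}(T,-T)$ is slice.

By \eqref{eq:disjoint} the infection carries $F$ to a Seifert surface $F'$ for $K$. Its Seifert matrix is $V_m$ in the basis
$$
a'=a_{e^+,e^-}(T,-T),\qquad b'=b_{e^+,e^-}(T,-T).
$$
The class $x[a']+y[b']$ has self-linking $(2m+1)xy$, so $a'$ and $b'$ are the surgery curves. Now (1) follows from \eqref{eq:links}, and (2) is the second conclusion of Theorem~\ref{thm:tool}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Proposition~\ref{prop:main} with $m=0$, $T=J_1$ and $J=J_2$. The curve $c_0^-$ bounds a disk in the interior of $H_-$, which misses $a\cup c_0^+$. So the infection along $c_0^-$ has no effect on $a$. The curve $c_0^+$ is a core of $H_+$, and $a$ is a meridian of it with $\lnk(a,c_0^+)=1$. So the infection along $c_0^+$ turns $a$ into a longitude of $J_1$. Thus $a'$ is isotopic to $J_1$, and $b'$ is concordant to $J_2$.

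For the last assertion, suppose that $F'$ does not have minimal genus. Then $K$ is the unknot, so $F'$ has a compressing disk. If the boundary of this disk is non-separating, it is an unknotted surgery curve. Otherwise it is parallel to $\partial F'$, and the disk caps off a copy of $F'$ to a torus in $S^3$. This torus bounds a solid torus, whose meridian can be isotoped on the torus into $F'$. Again we find an unknotted surgery curve. In both cases $J_1$ or $J_2$ is slice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:main}. The curve $a$ is unknotted, and $V_m$ shows that $\lnk(a,c_0^+)=m+1$ and $\lnk(a,c_0^-)=m$. By \eqref{eq:Bl},
$$
\Bl_{a'}(t)\cong\Bl_T(t^{m+1})\oplus\Bl_{-T}(t^m).
$$
The satellite formula gives the same Blanchfield form for $T_{m+1,1}\#(-T)_{m,1}$, so the two knots are $S$-equivalent.
\end{proof}

\begin{remark}
The construction is explicit once unknotting crossings for $J_2$ are chosen. If $J_1$ and $J_2$ are both the right-handed trefoil, the enlargement needs only two strips: one to unknot $c$ and one to correct the self-linking. The result is a slice knot of genus one with trivial Alexander polynomial. Each of its surgery curves has Arf invariant one, signature $-2$ and $\tau=1$. The positive Whitehead double of the right-handed trefoil has the same Seifert form and concordant surgery curves, and it is not slice \cite{CG,He}.
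\end{remark}

\section{Relations with the Whitehead double conjecture}\label{sec:Wh}

In view of Corollary~\ref{cor:Wh}, it is natural to try the same method on Conjecture~\ref{conj:Wh}. Place $\Wh(J)$ and its standard Seifert surface $F$ in a tubular neighborhood $N(J)$. If $(\eta_1,\eta_2)$ is a trivial link outside $N(J)$, then
$$
\Wh(J)_{\eta_1,\eta_2}(T,-T)=\Wh\big(J_{\eta_1,\eta_2}(T,-T)\big).
$$
In Section~\ref{sec:examples} the class of $a$ changed because its linking numbers with the two infection curves were different. The next proposition shows that this cannot be arranged for $J$.

\begin{proposition}\label{prop:Wh}
Let $D$ be a slice disk for $\Wh(J)$. Let $\eta_1$ and $\eta_2$ be disjoint curves in $S^3-N(J)$ with $\lnk(\eta_1,\eta_2)=0$ that cobound a properly embedded annulus in $B^4-D$. Then $\lnk(\eta_1,J)=\lnk(\eta_2,J)$.
\end{proposition}

\begin{proof}
Put $p=\lnk(\eta_1,J)$ and $q=\lnk(\eta_2,J)$. Let $\widetilde X$ and $\widetilde W$ be the infinite cyclic covers of the exteriors of $\Wh(J)$ and $D$, with deck transformation $t$. The Alexander polynomial is trivial, so $\widetilde X$ is acyclic and disjoint $1$-cycles in it have integer linking numbers. Let $Y$ be the knot exterior cut open along $F$, so that $\widetilde X=\bigcup_j t^jY$. Denote the lift of a curve $x\subset Y$ to $t^0Y$ by $\widetilde x$.

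We first compute linking numbers in $\widetilde X$. Let $a$ be the core of the band of $F$ that follows $J$, and let $g$ be the core of the clasp band. We may take the Seifert matrix in the basis $(a,g)$ to be $\left(\begin{smallmatrix}0&1\\0&\epsilon\end{smallmatrix}\right)$, with $\epsilon=\pm1$. Let $(\alpha,\gamma)$ be the dual basis of $H_1(Y)$, where $\alpha$ is a meridian of $N(J)$. In $H_1(Y)$ we have
$$
a^+=0,\qquad a^-=\gamma,\qquad g^+=\alpha+\epsilon\gamma,\qquad g^-=\epsilon\gamma .
$$
The cycles $\alpha-g^++\epsilon a^-$, $\;g^--\epsilon a^-$ and $a^+$ therefore bound $2$-chains $C_0$, $C_1$ and $C_2$ in $Y$. Choose $t$ so that the negative copy of $F$ in $Y$ is glued to the positive copy in $tY$. Then
$$
\widetilde\alpha=\partial\big(C_0+t^{-1}C_1+\epsilon C_2-\epsilon\,tC_2\big).
$$
The intersection number of each $C_i$ with a curve in the interior of $Y$ is a linking number in $S^3$. It follows that $\lnk(\widetilde\alpha,t^j\widetilde\alpha)$ equals $-\epsilon$ for $j=\pm1$ and vanishes for $|j|>1$.

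The curves $\eta_1$ and $\eta_2$ represent $p\alpha$ and $q\alpha$ in $H_1(Y)$, and these classes determine the linking numbers of lifts that lie in different copies of $Y$. The remaining number $\lnk(\widetilde\eta_1,\widetilde\eta_2)$ is determined by
$$
\sum_j\lnk(\widetilde\eta_1,t^j\widetilde\eta_2)=\lnk(\eta_1,\eta_2)=0.
$$
Define integers $\ell_j$ by $\sum_j\ell_jt^j=\epsilon(2-t-t^{-1})$. We conclude that $\lnk(\widetilde\eta_1,t^j\widetilde\eta_2)=pq\,\ell_j$ for all $j$. For $j\neq0$ we also have $\lnk(\widetilde\eta_1,t^j\widetilde\eta_1)=p^2\ell_j$ and $\lnk(\widetilde\eta_2,t^j\widetilde\eta_2)=q^2\ell_j$.

The annulus lifts to an annulus $E\subset\widetilde W$, with boundary $z=\widetilde\eta_1-t^n\widetilde\eta_2$ for some $n$. Cap $E$ with a $2$-chain in $\widetilde X$ to get a $2$-cycle $\widehat E$. For $j\neq0$ the annuli $E$ and $t^jE$ are disjoint, so $\widehat E\cdot t^j\widehat E=\pm\lnk(z,t^jz)$. The exterior of $D$ has the homology of a circle, so $H_2(\widetilde W;\Q)$ is a torsion $\Q[t^{\pm1}]$-module \cite[Assertion 5]{Mi}. Its equivariant intersection form therefore vanishes, and $\lnk(z,t^jz)=0$ for all $j\neq0$.

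By the preceding computation, these numbers are the non-constant coefficients of
$$
\epsilon\,(p-qt^n)(p-qt^{-n})(2-t-t^{-1}).
$$
This Laurent polynomial is thus constant. It vanishes at $t=1$, so it is zero. Hence $p=qt^n$, and setting $t=1$ gives $p=q$.
\end{proof}

By \eqref{eq:Bl}, an infection by $(T,-T)$ along such a link adds the Witt-trivial form $\Bl_T(t^p)\oplus\Bl_{-T}(t^p)$ to $\Bl_J(t)$. So no sequence of applications of Theorem~\ref{thm:CD} in the companion exterior changes the algebraic concordance class of the companion. This is in contrast with Theorem~\ref{thm:A}, where one application to a general surface with the same Seifert form produces any pair of concordance classes.

\end{document}
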